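\documentclass[11pt,a4paper]{article}
\usepackage[top=2cm,left=2.3cm,right=2.3cm,bottom=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{On the inverse method of images for Brownian motion --\\ A characterisation of the representable boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b\colon[0,T)\to\R$ be a continuous curve with $b(0)>0$. The method of images gives the law of the first passage time of a Brownian motion to $b$ in closed form as soon as a positive measure $\mu$ satisfies
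\[
\int_{(0,\infty)}\exp\left(-\frac{\theta^2}{2t}+\frac{\theta b(t)}{t}\right)\mu(d\theta)=1,\qquad t\in(0,T).
\]
We determine the curves for which such a measure exists. It exists if and only if $b$ is analytic on $(0,T)$ and every linear combination of certain explicit polynomials, built from the derivatives of $b$ at one arbitrary time, has a non-negative zero. If $b$ has finite slope at $0$, we give $\mu$ as an explicit series. If $b(t)-tb'(t)$ is a completely monotone function of $1/t$, then $\mu$ exists and is a tilted version of the law of the time at which a subordinator falls below a parabola. In particular, $\sqrt{1+t}$, $\log(2+t)$ and $1-t^2$ are representable. The concave analytic curve $2-e^{-t}$ is not representable on any time interval. Finally, the duality criterion of Christensen, Hallmann and Klein is shown to be necessary and sufficient without their additional assumption.
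\end{abstract}

\begin{center}\footnotesize
\begin{tabular}{l@{ : }p{10cm}}
{\itshape 2020 MSC} & 60J65, 60G40, 60G51, 44A60, 90C05.\\
{\itshape Keywords} & first passage time, inverse method of images, moment problem, subordinator, linear programming.
\end{tabular}
\end{center}

\section{Introduction}

For few curves is it known exactly when a Brownian motion first reaches them. Let $W$ be a standard Brownian motion, let $T\in(0,\infty]$, and for a continuous function $b\colon(0,T)\to\R$ put
\[
\tau\coloneqq\inf\{t\in(0,T)\colon W_t\ge b(t)\}.
\]
The main source of explicit examples is the \emph{method of images}, see \cite{DAN82,LER86}. If a positive measure $\mu$ on $(0,\infty)$ satisfies
\begin{align}\label{eq:rep}
\int\exp\left(-\frac{\theta^2}{2t}+\frac{\theta b(t)}{t}\right)\mu(d\theta)=1
\end{align}
for all $t\in(0,T)$, then, with $\Phi$ the standard normal distribution function,
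\begin{align}\label{eq:cdf}
\P(\tau\le t)=1-\Phi\left(\frac{b(t)}{\sqrt t}\right)+\int\Phi\left(\frac{b(t)-\theta}{\sqrt t}\right)\mu(d\theta).
\end{align}
The curve $b$ is then called \emph{representable}. The \emph{inverse method of images} starts from $b$ and asks whether $\mu$ exists and how to find it. The question goes back to Lerche \cite{LER86}, see also Kahale \cite{KAH08}.

Representable curves are analytic and concave. The closest result in the other direction is due to Christensen, Hallmann and Klein \cite{CHK24}. To an analytic, concave $b$ with $b(0)>0$ and finite slope at $0$ they attach four infinite-dimensional linear programs on a time interval $(0,t_0]$. Their Theorem~4.3 states that $b$ is representable up to $t_0$ if two of the optimal values agree, provided that certain approximate optimisers lose no mass in the limit (their Assumption~(B)). For the curves $\sqrt{1+t}$ and $\log(2+t)$ they check the equality numerically, and they read their experiments as an indication that concave boundaries are representable.

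In this article we answer the existence question for one-sided boundaries. For smooth $b$ define polynomials in $\theta$ by
\begin{align}\label{eq:Q}
Q_1(\theta,t)=\frac\theta2-b(t)+tb'(t),\qquad Q_{n+1}=\theta\,Q_1Q_n+t^2\,\partial_tQ_n .
\end{align}
The results are the following.
\begin{itemize}
\item Fix any $t_0\in(0,T)$. A function $b$ is representable if and only if it is analytic, $\tau>0$ almost surely, and every finite linear combination of the $Q_n(\cdot,t_0)$ has a zero in $[0,\infty)$ (Theorem~\ref{thm:main}). No further hypothesis is needed, and $b(0+)=0$ is allowed.
\item If $b(0+)>0$ and the slope at $0$ is finite, the only possible $\mu$ is an explicit series $\mu_b$ (Theorem~\ref{thm:series}). If $b$ is analytic on $[0,T)$, then $\mu_b$ always solves \eqref{eq:rep} near $t=0$ as a signed measure, and $b$ is representable if and only if $\mu_b\ge0$.
\item If $b(0+)>0$, then all positive multiples of $b$ are representable if and only if $b(t)-tb'(t)$ is a completely monotone function of $1/t$ (Theorems~\ref{thm:sub} and~\ref{thm:scale}). This class contains all the concave examples of \cite[Section~5.3]{CHK24}.
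\item Concavity and analyticity do not suffice. The curves $2-e^{-t}$ and $1+\tanh t$ are not representable on any interval (Corollary~\ref{cor:counter}).
\item The four optimal values of \cite{CHK24} all equal a Brownian bridge crossing probability if $b$ is representable, and none of them does otherwise (Theorem~\ref{thm:LP}). Assumption~(B) is not needed.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{sec:images} collects known facts on the method of images in inverted time. In Section~\ref{sec:cont} we prove a continuation principle on which the later sections rely. The characterisation follows in Section~\ref{sec:exist}. Section~\ref{sec:levy} constructs the representing measure from a L\'evy process, and Section~\ref{sec:LP} treats the linear programs. Examples and counterexamples are given in Section~\ref{sec:ex}.

\subsection{Literature on the inverse method of images}
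After time inversion, the method of images becomes the method of mixtures of Robbins and Siegmund \cite{RS70}; see \cite{LER86} for this correspondence. Kahale \cite{KAH08} enlarged the stock of examples by admitting Schwartz distributions in place of measures, and Alili and Patie \cite{AP14} did so by transforming boundaries. For a given curve, Lo, Roberts and Daniels \cite{LRD02} fit finitely many signed images numerically, and Zipkin \cite{ZIP13} fits positive ones by linear programming. The duality approach of \cite{CHK24} is also developed in the thesis \cite{HAL23}, and it follows ideas from option pricing in \cite{CKL22}. For a recent perturbative approach to general curves, see \cite{LIA26}.

Several of our tools have classical models. The continuation principle is a non-linear relative of the Pringsheim--Landau theorem on the singularity of a Laplace transform at its abscissa of convergence \cite{WID41}. The passage from polynomials to measures is the usual one from the moment problem \cite{AKH65}. Exponential martingales have long been applied to curved boundaries for processes with one-sided jumps, see e.g.\ \cite{NOV81}. The volumes in our series are, up to normalisation, the Abel--Gontcharoff polynomials known from crossing problems for Poisson processes \cite{DAN63,PL96}. To our knowledge, the use of the time-inverted boundary as a Laplace exponent in order to solve \eqref{eq:rep} is new.

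\section{The method of images in inverted time}\label{sec:images}

Throughout, $I=(1/T,\infty)$, and for $b\colon(0,T)\to\R$ we write
\[
c(s)=s\,b(1/s),\qquad k_\theta(s)=\exp\left(-\tfrac12\theta^2s+\theta c(s)\right),\qquad s\in I,\ \theta\ge0 .
\]
Thus $k_\theta(1/t)$ is the integrand in \eqref{eq:rep}. If $b$ is smooth and $s=1/t$, then
\[
c'(s)=b(t)-tb'(t),\qquad c''(s)=t^3b''(t).
\]

\begin{defi}
A measure $\mu$ on $(0,\infty)$ \emph{represents} $b$ on an interval $J\subset(0,T)$ if \eqref{eq:rep} holds for all $t\in J$. We call $b$ \emph{representable} if a positive measure represents it on $(0,T)$.
\end{defi}

Measures are positive unless they are called signed. A signed measure may have infinite total variation, but the integral in \eqref{eq:rep} must converge absolutely.

The two lemmas of this section are essentially known, see \cite{RS70,LER86}. We prove them in the form in which we need them.

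\begin{lemma}\label{lem:basic}
Let $\mu$ represent $b$ on $(0,T)$. Then
\[
F(s,y)=\int e^{\theta y-\theta^2s/2}\mu(d\theta)
\]
is finite on $I\times\R$, the curve $b$ is analytic and concave, and $b(0+)=\theta^*/2$, where $\theta^*=\inf\operatorname{supp}\mu$.
\end{lemma}
\begin{proof}
If $s'\in I$ and $s>s'$, then $e^{\theta y-\theta^2s/2}/k_\theta(s')$ is bounded in $\theta$. Hence $F$ is finite, and therefore analytic, on $I\times\R$. As $\partial_yF>0$, the number $c(s)$ is the only solution of $F(s,y)=1$, and $c$ is analytic by the implicit function theorem. Since $F$ is convex, so is the set $\{F\le1\}=\{y\le c(s)\}$. Thus $c$ and $b$ are concave. Finally, as $s\to\infty$, the integral $F(s,\beta s)=\int e^{s\theta(\beta-\theta/2)}\mu(d\theta)$ tends to $0$ if $2\beta<\theta^*$ and to $\infty$ if $2\beta>\theta^*$. So $b(1/s)=c(s)/s\to\theta^*/2$.
\end{proof}

Now let $b$ be continuous. Under $\P_{s,y}$ let $(B_u)_{u\ge s}$ be a Brownian motion with $B_s=y$, and put $\sigma=\inf\{u\ge s\colon B_u\ge c(u)\}$. Since $uW_{1/u}$ is a Brownian motion,
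\begin{align}\label{eq:inversion}
\P(\tau\le t\mid W_t=x)=\P_{1/t,\,x/t}(\sigma<\infty).
\end{align}
We call $b$ an \emph{upper function} if $\tau>0$ almost surely. This is automatic if $b(0+)>0$. A Brownian motion started below $c$ has a positive probability of staying below $c$ on a compact interval and ending below any given level. Together with \eqref{eq:inversion} and Blumenthal's zero--one law, this shows that $b$ is an upper function if and only if $\P_{s,y}(\sigma=\infty)>0$ for one, or equivalently for every, pair $(s,y)$ with $y<c(s)$.

\begin{lemma}\label{lem:wald}
Let $b$ be continuous with $a=b(0+)\in[0,\infty)$. For $s\in I$, $y<c(s)$ and $\theta>a$,
\begin{align}\label{eq:wald}
\E_{s,y}\big[k_\theta(\sigma);\,\sigma<\infty\big]=e^{\theta y-\theta^2s/2}.
\end{align}
At most one signed measure $\mu$ on $(a,\infty)$ represents $b$ on $(0,T)$, and it satisfies
\begin{align}\label{eq:bridge}
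\int e^{\theta y-\theta^2s/2}\mu(d\theta)=\P_{s,y}(\sigma<\infty).
\end{align}
A representable curve is an upper function and has only one positive representing measure.
\end{lemma}
\begin{proof}
By Girsanov's theorem, the left-hand side of \eqref{eq:wald} divided by the right-hand side is the probability that a Brownian motion with drift $\theta$ reaches $c$. It equals $1$ because $c(u)/u\to a<\theta$. Integrating \eqref{eq:wald} with respect to $\mu$ gives \eqref{eq:bridge}; Fubini's theorem applies since $e^{\theta y-\theta^2s/2}\le k_\theta(s)$. Uniqueness follows from the uniqueness of Laplace transforms. By Lemma~\ref{lem:basic}, a positive representing measure is carried by $[2a,\infty)\cap(0,\infty)\subset(a,\infty)$, and for it the left-hand side of \eqref{eq:bridge} is less than $1$.
\end{proof}

Integrating \eqref{eq:bridge} against the law of $W_t$ yields \eqref{eq:cdf}, also for signed $\mu$ on $(a,\infty)$.

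\section{A continuation principle}\label{sec:cont}

In this section $b$ is analytic on $(0,T)$. Fix $t_0\in(0,T)$, put $s_0=1/t_0$, and define
\[
q_\theta(s)=\frac1\theta\left(\frac{k_\theta(s)}{k_\theta(s_0)}-1\right)\quad(\theta>0),\qquad q_0(s)=c(s)-c(s_0).
\]
Induction with \eqref{eq:Q} shows that $Q_n$ has leading term $2^{-n}\theta^{2n-1}$ and that
\begin{align}\label{eq:qder}
(-1)^nq_\theta^{(n)}(s)=Q_n(\theta,1/s)\,\frac{k_\theta(s)}{k_\theta(s_0)},\qquad n\ge1,\ \theta\ge0 .
\end{align}
We study finite measures $\nu$ on $[0,\infty)$ that have finite moments of all orders and satisfy
\begin{align}\label{eq:moment}
\int Q_n(\theta,t_0)\,\nu(d\theta)=0\qquad\text{for all }n\ge1 .
\end{align}
These equations say that $\int q_\theta(s)\nu(d\theta)$ vanishes as a formal power series at $s_0$. We show that the positivity of $\nu$ turns this into a true identity on all of $I$. The idea is to reparametrise $s$ so that all Taylor coefficients of $q_\theta$ are non-negative for large $\theta$.

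\begin{lemma}\label{lem:cont}
Let $\nu$ be a finite measure on $[0,\infty)$ with finite moments that satisfies \eqref{eq:moment}. Then, for every $s\in I$,
\[
\int e^{\theta^2(s_0-s)/2}\nu(d\theta)<\infty\qquad\text{and}\qquad\int q_\theta(s)\,\nu(d\theta)=0 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} Choose $\rho>0$ such that $[s_0-2\rho,s_0+2\rho]\subset I$ and $c$ extends holomorphically to a neighbourhood of the disc $\{|z-s_0|\le2\rho\}$. We claim that
\begin{align}\label{eq:step1}
\int q_\theta(s)\nu(d\theta)=0\quad\text{for }s\in[s_0-\rho,s_0],\qquad\text{and}\qquad\int e^{\theta^2\rho/4}\nu(d\theta)<\infty .
\end{align}
Write $c(s_0-w)-c(s_0)=\sum_{j\ge1}c_jw^j$ and $M=\sum_{j\ge1}|c_j|2^{j-1}\rho^j<\infty$. For power series in $\zeta$, let $f\ll h$ mean that each coefficient of $f$ is bounded in modulus by the corresponding coefficient of $h$. The function
\[
g(\zeta)=1-\sqrt{1-\zeta}
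\]
vanishes at $0$, has non-negative coefficients with sum $1$, and satisfies $g^2=2g-\zeta$. Hence $g^2\ll2g$, and $g^j\ll2^{j-1}g$ by induction. It follows that
\[
\gamma(\zeta)\coloneqq c\big(s_0-\rho g(\zeta)\big)-c(s_0)\ll Mg(\zeta).
\]
So the series $E_\theta=\frac12\theta\rho\,g+\gamma$ has non-negative coefficients for $\theta\ge\theta_1\coloneqq2M/\rho$. For $\zeta\in[0,1]$ expand
\[
q_\theta\big(s_0-\rho g(\zeta)\big)=\sum_{j\ge1}\frac{\theta^{j-1}E_\theta(\zeta)^j}{j!}=\sum_{n\ge1}R_n(\theta)\zeta^n .
\]
Then $R_n(\theta)\ge0$ for $\theta\ge\theta_1$, and
\[
\sum_{n\ge1}|R_n(\theta)|\le\sum_{j\ge1}\frac{\theta^{j-1}(\theta\rho/2+M)^j}{j!},
\]
which is bounded on $[0,\theta_1]$. By the chain rule and \eqref{eq:qder}, $R_n$ is a linear combination of $Q_1(\cdot,t_0),\dots,Q_n(\cdot,t_0)$ with constant coefficients. Thus $\int R_n\,d\nu=0$, and therefore
\[
\sum_{n\ge1}\int|R_n|\,d\nu=\sum_{n\ge1}\int\big(|R_n|-R_n\big)\,d\nu\le2\int_{[0,\theta_1]}\sum_{n\ge1}|R_n|\,d\nu<\infty .
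\]
By Fubini's theorem, $q_\theta(s_0-\rho g(\zeta))$ is $\nu$-integrable with integral $0$ for each $\zeta\in[0,1]$. As $g$ maps $[0,1]$ onto $[0,1]$, the first part of \eqref{eq:step1} follows. The second follows from $q_\theta(s_0-\rho)=\exp(\theta^2\rho/2+O(\theta))$ as $\theta\to\infty$.

\emph{Step 2.} Let $s^*$ be the infimum of all $s\in\R$ with $\int e^{\theta^2(s_0-s)/2}\nu(d\theta)<\infty$. By Step~1, $s^*\le s_0-\rho/2$. On the interval $I\cap(s^*,\infty)$ the function $\Psi(s)=\int q_\theta(s)\nu(d\theta)$ is analytic and may be differentiated under the integral sign, because the holomorphic extension of the integrand has locally uniform integrable bounds. By \eqref{eq:step1}, $\Psi$ vanishes on this interval. It remains to exclude $s^*\in I$.

Suppose that $s^*\in I$. Choose a radius $\rho'>0$ that can be used in Step~1 at all base points close to $s^*$, and let $s_1\in(s^*,s^*+\rho'/2)$ be such a point. The measure
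\[
\nu_1(d\theta)=\frac{k_\theta(s_1)}{k_\theta(s_0)}\,\nu(d\theta)=\exp\left(\tfrac12\theta^2(s_0-s_1)+\theta\big(c(s_1)-c(s_0)\big)\right)\nu(d\theta)
\]
has finite moments. By \eqref{eq:qder}, $\int Q_n(\theta,1/s_1)\nu_1(d\theta)=(-1)^n\Psi^{(n)}(s_1)=0$ for all $n\ge1$. Step~1 at $s_1$ gives $\int e^{\theta^2\rho'/4}\nu_1(d\theta)<\infty$. Hence $s^*\le s_1-\rho'/2<s^*$, a contradiction.
\end{proof}

\begin{theo}\label{thm:cont}
Let $b$ be analytic on $(0,T)$. If a positive measure $\mu$ represents $b$ on some non-empty open subinterval, then it represents $b$ on $(0,T)$.
\end{theo}
\begin{proof}
Take $t_0$ in the subinterval and put
\begin{align}\label{eq:nu}
\nu(d\theta)=\theta\,k_\theta(s_0)\,\mu(d\theta).
\end{align}
Since $\int k_\theta(s)\mu(d\theta)$ is finite for some $s<s_0$, the measure $\nu$ has finite moments, and
\[
\int q_\theta(s)\,\nu(d\theta)=\int k_\theta(s)\,\mu(d\theta)-1
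\]
may be differentiated under the integral sign at $s_0$. The right-hand side vanishes near $s_0$, so \eqref{eq:moment} holds. By Lemma~\ref{lem:cont}, it vanishes on $I$.
\end{proof}

\begin{remark}
The continuation result \cite[Theorem~2.7]{CHK24} assumes that $\int e^{-\theta^2/(2t^*)}\mu(d\theta)<\infty$ and reaches up to $t^*$. Theorem~\ref{thm:cont} shows that this integrability is automatic for every $t^*<T$ once \eqref{eq:rep} holds on an interval. For an analytic curve, representability therefore does not depend on the time horizon.
\end{remark}

\section{Characterisation of the representable boundaries}\label{sec:exist}

We can now prove the main result.

\begin{theo}\label{thm:main}
Let $b\colon(0,T)\to\R$ be any function, and let $t_0=1/s_0\in(0,T)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $b$ is representable.
\item $b$ is an analytic upper function, and for all $N\ge1$ and $\beta_1,\dots,\beta_N\in\R$ the polynomial $\sum_{n=1}^N\beta_nQ_n(\cdot,t_0)$ has a zero in $[0,\infty)$.
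\item $b$ is an analytic upper function, and some probability measure $\nu$ on $[0,\infty)$ with finite moments satisfies \eqref{eq:moment}.
\end{enumerate}
In this case $\nu$ is unique, $Z=\int\theta^{-1}\nu(d\theta)$ is finite, and the representing measure is
\begin{align}\label{eq:munu}
\mu(d\theta)=\frac{\nu(d\theta)}{Z\,\theta\,k_\theta(s_0)} .
\end{align}
\end{theo}
\begin{proof}
(i)$\Rightarrow$(ii). By Lemmas~\ref{lem:basic} and~\ref{lem:wald}, $b$ is an analytic upper function. The non-zero measure \eqref{eq:nu} satisfies \eqref{eq:moment}. So no linear combination of the $Q_n(\cdot,t_0)$ has a constant strict sign on $[0,\infty)$.

(ii)$\Rightarrow$(iii). Abbreviate $Q_n=Q_n(\cdot,t_0)$. The origin lies in the closed convex hull of the curve $\{(Q_1(\theta),\dots,Q_N(\theta))\colon\theta\ge0\}\subset\R^N$, since otherwise a separating hyperplane would give a strictly positive linear combination. Hence there are finitely supported probability measures $\nu_N$ on $[0,\infty)$ with
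\begin{align}\label{eq:trunc}
\Big|\int Q_n\,d\nu_N\Big|\le\frac1N,\qquad n=1,\dots,N .
\end{align}
For suitable constants $C_n$ we have $Q_n(\theta)\ge2^{-n-1}\theta^{2n-1}-C_n$ on $[0,\infty)$. So each moment of $\nu_N$ is bounded in $N$. Consequently, the sequence is tight and every polynomial is uniformly integrable along it. Any weak limit point $\nu$ satisfies \eqref{eq:moment}.

(iii)$\Rightarrow$(i). We first show that $Z<\infty$; in particular, $\nu$ has no atom at $0$. For $s\in I$ and $y\in\R$ let
\[
h_\theta(s,y)=\frac1\theta\Big(1-\exp\big(-\tfrac12\theta^2(s-s_0)+\theta(y-c(s_0))\big)\Big),\qquad h_0(s,y)=c(s_0)-y,
\]
and $H=\int h_\theta\,\nu(d\theta)$. By Lemma~\ref{lem:cont}, $H$ is smooth, solves $\partial_sH+\frac12\partial_y^2H=0$, and satisfies $H(s,c(s))=-\int q_\theta(s)\nu(d\theta)=0$. It is decreasing in $y$, so it is non-negative below $c$. Fix $y<c(s_0)$. Under $\P_{s_0,y}$ the process $H(s\wedge\sigma,B_{s\wedge\sigma})$ is a non-negative local martingale, and so it has a finite limit almost surely.

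Since $b$ is an upper function, there is a path for which this limit is finite, $\sigma=\infty$ and $\liminf_{s\to\infty}B_s=-\infty$. Choose $s_j\to\infty$ with $s_j\ge s_0$ and $c(s_0)\ge B_{s_j}\to-\infty$. Then $h_\theta(s_j,B_{s_j})$ is non-negative and tends to $1/\theta\in(0,\infty]$ for every $\theta\ge0$. Fatou's lemma gives $Z<\infty$.

Now define $\mu$ by \eqref{eq:munu}. By Lemma~\ref{lem:cont},
\[
\int k_\theta(s)\,\mu(d\theta)=\frac1Z\int\Big(q_\theta(s)+\frac1\theta\Big)\nu(d\theta)=1,\qquad s\in I .
\]
This proves (i). As $\mu$ is unique by Lemma~\ref{lem:wald}, so is $\nu$.
\end{proof}

\begin{remark}
The first polynomials are
\[
Q_1=\tfrac\theta2-c',\qquad Q_2=\theta Q_1^2+c'',\qquad Q_3=\theta^2Q_1^3+3\theta Q_1c''-c''' .
\]
The polynomial $Q_1$ has a non-negative zero if and only if $b(t_0)\ge t_0b'(t_0)$, and $Q_2$ has one if and only if $b''(t_0)\le0$. So concavity is the second of infinitely many necessary conditions. No finite number of them suffices. Indeed, for $n\ge2$ the derivative $b^{(n)}(t_0)$ enters $Q_n$ only through the constant $t_0^{2n-1}b^{(n)}(t_0)$. Adding a large multiple of $(t-t_0)^n$ to $b$ thus makes $Q_n(\cdot,t_0)$ positive and leaves the lower derivatives at $t_0$ unchanged.
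\end{remark}

\begin{remark}
If an analytic upper function is not representable, a single positive polynomial certifies this, and it involves only finitely many derivatives of $b$ at $t_0$. If it is representable, then by uniqueness every sequence of finitely supported probability measures with \eqref{eq:trunc} converges weakly to $\nu$.
\end{remark}

\section{The representing measure as a first passage time distribution}\label{sec:levy}

The function $k_\theta(s)$ is the exponential martingale of Brownian motion, with parameter $\theta$ and time $s$, evaluated on the curve $c$. In this section we exchange the roles of $\theta$ and $s$. Then $k_\theta(s)$ becomes the exponential martingale of a L\'evy process with Laplace exponent $c$, evaluated on the parabola $\theta^2/2$.

\subsection{Completely monotone boundaries}

A smooth function $f$ is \emph{completely monotone} on $I$ if $(-1)^nf^{(n)}\ge0$ for all $n\ge0$. We use two facts from \cite[Chapters 1, 3 and 5]{SSV12}. Completely monotone functions on a half-line are analytic. If $\phi\in C^1([0,\infty))$ has $\phi(0)=0$ and a completely monotone derivative on $(0,\infty)$, then there is a subordinator $X$ with $\E e^{-zX_\theta}=e^{-\theta\phi(z)}$; it has mean $\phi'(0)$ and drift $\lim_{z\to\infty}\phi(z)/z$.

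\begin{theo}\label{thm:sub}
Let $b$ be a smooth upper function such that $c'$ is completely monotone on $I$. Then $b$ is representable. More precisely, fix $s_0\in I$, let $X$ be a subordinator with Laplace exponent $\phi(z)=c(s_0+z)-c(s_0)$, and put
\[
\Lambda=\inf\{\theta>0\colon X_\theta<\theta^2/2\}.
\]
Then $0<\Lambda<\infty$ almost surely, and the representing measure is $\mu(d\theta)=k_\theta(s_0)^{-1}\,\P(\Lambda\in d\theta)$.
\end{theo}
\begin{proof}
The drift of $X$ is $a=b(0+)\in[0,\infty)$. For $x\ge0$ let $\Lambda_x=\inf\{\theta>0\colon x+X_\theta<\theta^2/2\}$. Since $X$ has finite mean, $\Lambda_x<\infty$ almost surely by the law of large numbers. Since $X$ is right-continuous and has no negative jumps,
\[
x+X_{\Lambda_x}=\Lambda_x^2/2 .
\]
Let $z\ge0$. Under the change of measure with density process $e^{-zX_\theta+\theta\phi(z)}$, the process $X$ is a subordinator with finite mean $\phi'(z)$. So $\Lambda_x$ is almost surely finite under the new measure too, which means that $\E\exp(-zX_{\Lambda_x}+\Lambda_x\phi(z))=1$. With $s=s_0+z$ this reads
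\begin{align}\label{eq:levy}
\E\left[\frac{k_{\Lambda_x}(s)}{k_{\Lambda_x}(s_0)}\right]=e^{-x(s-s_0)},\qquad s\ge s_0 .
\end{align}

Next we show that $\Lambda=\Lambda_0$ is positive. If $a>0$, then $X_\theta\ge a\theta$ gives $\Lambda\ge2a$. Let $a=0$ and $x>0$, so that $\Lambda_x>0$, and fix $y<c(s_0)$. Divide \eqref{eq:wald} at $s_0$ by $k_\theta(s_0)$ and integrate with respect to the law of $\Lambda_x$. By \eqref{eq:levy},
\[
\E\,e^{\Lambda_x(y-c(s_0))}=\E_{s_0,y}\big[e^{-x(\sigma-s_0)};\,\sigma<\infty\big]\le\P_{s_0,y}(\sigma<\infty)<1 .
\]
As $x\downarrow0$ we have $\Lambda_x\downarrow\Lambda$, so $\P(\Lambda=0)<1$. By Blumenthal's zero--one law, $\P(\Lambda=0)=0$.

Hence $\mu$ is a measure on $(0,\infty)$. By \eqref{eq:levy} with $x=0$, it represents $b$ on $(0,1/s_0)$. Theorem~\ref{thm:cont} completes the proof.
\end{proof}

The passage of $W$ to $\eps b$ is the passage of $W/\eps$ to $b$. So the next result identifies the curves to which the method of images applies for every variance of the Brownian motion.

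\begin{theo}\label{thm:scale}
Let $b(0+)>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\eps b$ is representable for every $\eps>0$.
\item $\eps_jb$ is representable for some sequence $\eps_j\downarrow0$.
\item $b$ is smooth and $c'$ is completely monotone on $I$.
\end{enumerate}
\end{theo}
\begin{proof}
Theorem~\ref{thm:sub} shows that (iii) implies (i), and (i) implies (ii). Assume (ii). Then $b$ is analytic. Fix $s_0\in I$, and let $\nu_j$ be the probability measure of Theorem~\ref{thm:main} for the curve $\eps_jb$. Put
\[
\gamma_j(d\theta)=\frac{\theta}{2\eps_j}\,\nu_j(d\theta),\qquad e_j(\theta,z)=\exp\Big(-\tfrac12\theta^2z+\eps_j\theta\big(c(s_0+z)-c(s_0)\big)\Big).
\]
Differentiating the identity of Lemma~\ref{lem:cont} gives
\begin{align}\label{eq:scale}
c'(s_0+z)\int e_j(\theta,z)\,\nu_j(d\theta)=\int e_j(\theta,z)\,\gamma_j(d\theta),\qquad z\ge0 .
\end{align}
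For $z=0$ we see that $\gamma_j$ has mass $c'(s_0)$. Hence $\int\theta\,d\nu_j\to0$, so $\nu_j\to\delta_0$ weakly. Along a subsequence, $\gamma_j$ converges vaguely to a finite measure $\gamma$ on $[0,\infty)$. For fixed $z>0$ we have $e_j(\theta,z)\to e^{-\theta^2z/2}$ uniformly in $\theta\ge0$. So \eqref{eq:scale} yields $c'(s_0+z)=\int e^{-\theta^2z/2}\gamma(d\theta)$. As $s_0$ was arbitrary, (iii) follows.
\end{proof}

\subsection{An explicit formula for boundaries with finite slope}

In this subsection we assume that the limits
\begin{align}\label{eq:slope}
a=b(0+)\in(0,\infty)\qquad\text{and}\qquad m=\lim_{t\downarrow0}\frac{b(t)-a}{t}\in\R
\end{align}
exist, as they do in \cite{CHK24}. For $0<R\le T$ we say that a signed measure $\eta$ on $(0,\infty)$ is the \emph{jump measure of $b$ on $(0,R)$} if
\begin{align}\label{eq:jump}
c(s)=as+m-\hat\eta(s),\qquad\hat\eta(s)\coloneqq\int e^{-sv}\eta(dv),\qquad s>1/R,
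\end{align}
with absolute convergence. The measure $\eta$ is unique if it exists. If $b(t)=\sum_{n\ge0}b_nt^n$ on $(0,R)$, then termwise integration shows that \eqref{eq:jump} holds with
\begin{align}\label{eq:borel}
\eta(dv)=-\sum_{n\ge2}b_n\frac{v^{n-2}}{(n-2)!}\,dv .
\end{align}

The function $u(\theta)=\theta^2/2-a\theta$ maps $[2a,\infty)$ bijectively onto $[0,\infty)$. For $v\in(0,\infty)^n$ and $0\le j\le n$ put
\[
\Theta_j=u^{-1}(v_1+\dots+v_j)=a+\sqrt{a^2+2(v_1+\dots+v_j)},
\]
and let $V_n(v)$ be the volume of the polytope
\[
\{\xi\in\R^n\colon0<\xi_1<\dots<\xi_n,\ \ \xi_j<\Theta_{j-1}\text{ for }j=1,\dots,n\}.
\]
For example, $\Theta_0=2a$, $V_1=2a$ and $V_2=2a\Theta_1-2a^2$. We set $V_0=1$ and define a signed measure on $[2a,\infty)$ by
\begin{align}\label{eq:series}
\mu_b(A)=\sum_{n\ge0}\int_{(0,\infty)^n}\mathbf 1_A(\Theta_n)\,e^{-m\Theta_n}\,V_n(v)\,\eta(dv_1)\cdots\eta(dv_n).
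\end{align}
Since $V_n\le\Theta_n^n/n!$, the series converges absolutely for bounded $A$. The term $n=0$ is $e^{-2am}\delta_{2a}$, the representing measure of the tangent $a+mt$.

\begin{theo}\label{thm:series}
Assume \eqref{eq:slope}.
\begin{enumerate}[(a)]
\item If $b$ has a jump measure on $(0,R)$, then $\mu_b$ is the unique signed measure on $[2a,\infty)$ that represents $b$ on $(0,R)$.
\item The curve $b$ is representable if and only if it is analytic on $(0,T)$, has a jump measure on some interval $(0,R)$, and $\mu_b\ge0$. The representing measure is then $\mu_b$.
\end{enumerate}
\end{theo}
\begin{proof}
(a) Uniqueness is contained in Lemma~\ref{lem:wald}. Fix $s>1/R$, and write $e^{-sv}\eta(dv)=\chi(v)\gamma(dv)$ with a finite positive measure $\gamma$ and $\chi=\pm1$. Let $(\xi_j,v_j)$, $\xi_1<\xi_2<\dots$, be the points of a Poisson process on $(0,\infty)^2$ with intensity $d\xi\otimes\gamma(dv)$. With $\kappa=\|\gamma\|-\hat\eta(s)\ge0$ put
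\[
X_\theta=a\theta+\sum_{\xi_j\le\theta}v_j,\qquad\Lambda=\inf\{\theta>0\colon X_\theta<\theta^2/2\},\qquad M_\theta=e^{\kappa\theta}\prod_{\xi_j\le\theta}\chi(v_j).
\]
The product has expectation $\exp(\theta\int(\chi-1)\,d\gamma)=e^{-\kappa\theta}$, so $M$ is a martingale by the independence of increments. For $0<\delta<s-1/R$ we have $\int e^{\delta v}\gamma(dv)<\infty$. Markov's inequality gives
\[
\P(\Lambda>\theta)\le\P(X_\theta\ge\theta^2/2)\le e^{-\delta\theta^2/2+C\theta}
\]
for some constant $C$. Hence $\E e^{\kappa\Lambda}<\infty$. Since $|M_{\theta\wedge\Lambda}|\le e^{\kappa\Lambda}$, optional stopping yields $\E M_\Lambda=1$.

Up to a null set, exactly $n$ jumps occur before $\Lambda$ if and only if $\xi_j<\Theta_{j-1}$ for all $j\le n$ and $\xi_{n+1}>\Theta_n$. In this case $\Lambda=\Theta_n$. Integrating over $\xi_1,\dots,\xi_n$, we obtain
\begin{align*}
1=\E M_\Lambda&=\sum_{n\ge0}\int e^{(\kappa-\|\gamma\|)\Theta_n}\,V_n(v)\prod_{j=1}^n\chi(v_j)\gamma(dv_j)\\
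&=\sum_{n\ge0}\int e^{-\hat\eta(s)\Theta_n-s\,u(\Theta_n)}\,V_n(v)\prod_{j=1}^n\eta(dv_j).
\end{align*}
With $|\eta|$ in place of $\eta$ in the last product, the series equals $\E e^{\kappa\Lambda}<\infty$, so it converges absolutely. By \eqref{eq:jump}, $e^{-\hat\eta(s)\theta-su(\theta)}=e^{-m\theta}k_\theta(s)$. Thus $\int k_\theta(s)\mu_b(d\theta)=1$.

(b) The conditions are sufficient by (a) and Theorem~\ref{thm:cont}. Conversely, let $\mu$ represent $b$. By Lemma~\ref{lem:basic}, $b$ is analytic and $\mu$ is carried by $[2a,\infty)$. It suffices to construct a jump measure, since then $\mu=\mu_b$ by (a).

Let $\tilde\mu$ be the restriction of $e^{m\theta}\mu(d\theta)$ to $(2a,\infty)$. For $F$ from Lemma~\ref{lem:basic} and $h\in\R$,
\begin{align}\label{eq:Fh}
F(s,as+m-h)=\mu(\{2a\})\,e^{2am-2ah}+\int e^{-su(\theta)-\theta h}\tilde\mu(d\theta).
\end{align}
By dominated convergence,
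\[
\eps(s)\coloneqq\int(1+\theta)\,e^{-su(\theta)+\theta}\,\tilde\mu(d\theta)\longrightarrow0\qquad\text{as }s\to\infty .
\]
Insert $h=as+m-c(s)$ in \eqref{eq:Fh}. This tends to $0$ by \eqref{eq:slope}, and we obtain $\mu(\{2a\})e^{2am}=1$.

Fix $s_1\in I$ with $\eps\coloneqq\eps(s_1)\le\frac12\min(1,a)$. Consider the Banach algebra of signed measures on $(0,\infty)$ under convolution, with norm $\|\eta\|=\int e^{-s_1v}|\eta|(dv)$. Let $\omega_j$ be the image of $\theta^j\tilde\mu(d\theta)$ under $u$. For $\|\eta\|\le1$ define
\[
N(\eta)=\omega_0+\sum_{j\ge1}\frac{(-1)^j}{j!}\,\omega_j*\eta^{*j},\qquad G(\eta)=\frac1{2a}\sum_{j\ge1}\frac{N(\eta)^{*j}}{j}.
\]
We have $\sum_{j\ge0}(1+j)\|\omega_j\|/j!=\eps$. So on the closed unit ball, $N$ is bounded by $\eps$ and is $\eps$-Lipschitz. Hence both the norm and the Lipschitz constant of $G$ there are at most $\eps/(2a(1-\eps))\le\frac12$. Let $\eta$ be the fixed point of $G$. Taking Laplace transforms at $s\ge s_1$ gives
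\[
2a\,\hat\eta(s)=-\log\left(1-\int e^{-su(\theta)-\theta\hat\eta(s)}\tilde\mu(d\theta)\right).
\]
By \eqref{eq:Fh}, this says that $F(s,as+m-\hat\eta(s))=1$. As $F$ is strictly increasing in its second argument, \eqref{eq:jump} holds with $R=1/s_1$.
\end{proof}

\begin{coro}\label{cor:analytic}
Let $b$ be analytic on $[0,T)$ with $b(0)>0$, and let $R$ be the minimum of $T$ and the radius of convergence of its Taylor series at $0$. Then the signed measure $\mu_b$ given by \eqref{eq:borel} and \eqref{eq:series} represents $b$ on $(0,R)$, and \eqref{eq:cdf} holds with $\mu=\mu_b$ for $t<R$. The curve $b$ is representable if and only if $\mu_b\ge0$.
\end{coro}

\begin{remark}
Concavity plays no role in the signed representation. For instance, the convex curve $1+t^2$ is represented on $(0,\infty)$ by \eqref{eq:series} with $\eta(dv)=-dv$. On the other hand, the series needs \eqref{eq:slope}. For $b(0+)=0$ or infinite slope we have no series formula, and $\mu$ is obtained from \eqref{eq:munu} or from Theorem~\ref{thm:sub}.
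\end{remark}

\section{The linear programs}\label{sec:LP}

We return to the approach of \cite{CHK24}. Let $b$ be continuous on $[0,T)$ and analytic on $(0,T)$, with $a=b(0)>0$. Fix $t_0\in(0,T)$ and $x_0<b(t_0)$, and write
\[
r_\theta(t,x)=\exp\left(-\frac{\theta^2}{2t}+\frac{\theta x}{t}\right),\qquad r_\mu=\int r_\theta\,\mu(d\theta),\qquad\alpha=\P(\tau\le t_0\mid W_{t_0}=x_0).
\]
Let $\mu$ range over the finite measures on $[2a,\infty)$ and $\lambda$ over the finite measures on $(0,t_0]$. The optimal values of the four programs are
\begin{align*}
d_1&=\sup\big\{r_\mu(t_0,x_0)\colon r_\mu(t,b(t))\le1\text{ for all }t\in(0,t_0]\big\},\\
p_2&=\inf\big\{r_\mu(t_0,x_0)\colon r_\mu(t,b(t))\ge1\text{ for all }t\in(0,t_0]\big\},\\
p_1&=\inf\Big\{\|\lambda\|\colon\textstyle\int r_\theta(t,b(t))\lambda(dt)\ge r_\theta(t_0,x_0)\text{ for all }\theta\ge2a\Big\},\\
d_2&=\sup\Big\{\|\lambda\|\colon\textstyle\int r_\theta(t,b(t))\lambda(dt)\le r_\theta(t_0,x_0)\text{ for all }\theta\ge2a\Big\}.
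\end{align*}
Tonelli's theorem gives $d_1\le p_1$ and $d_2\le p_2$.

Following \cite[Lemma~4.1]{CHK24}, we use the last passage time of the Brownian bridge, here restricted to the event that the bridge meets $b$. That is, we put
\[
\bar\lambda(A)=\P_{1/t_0,\,x_0/t_0}(\sigma<\infty,\ 1/\sigma\in A).
\]
This measure lives on $(0,t_0)$ and has mass $\alpha>0$. It has no atoms, as $B_s=c(s)$ has probability $0$ for each fixed $s$. By \eqref{eq:wald},
\begin{align}\label{eq:lambdabar}
\int r_\theta(t,b(t))\,\bar\lambda(dt)=r_\theta(t_0,x_0),\qquad\theta\ge2a .
\end{align}
Therefore $d_1\le p_1\le\alpha\le d_2\le p_2$.

\begin{theo}\label{thm:LP}
If $b$ is representable, then $d_1=p_1=\alpha=d_2=p_2$. If $b$ is not representable, then
\[
d_1\le p_1<\alpha<d_2\le p_2 .
\]
In particular, each of the conditions $d_1=p_2$ and $p_1=d_2$ is equivalent to the representability of $b$ on all of $(0,T)$.
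\end{theo}
\begin{proof}
Let $\mu$ represent $b$, and let $\mu_N$ be its restriction to $[2a,N]$, which is finite. Then $r_{\mu_N}(t,b(t))\le1$, and $r_{\mu_N}(t_0,x_0)\to\alpha$ by \eqref{eq:inversion} and \eqref{eq:bridge}. So $d_1\ge\alpha$. Let $L=\max_{[0,t_0]}b$. For $\theta\ge2L$ and $t\le t_0$ we have $r_\theta(t,b(t))\le r_\theta(t_0,L)$, which is $\mu$-integrable by Lemma~\ref{lem:basic}. Hence $r_{\mu_N}(t,b(t))\ge1-\eps_N$ on $(0,t_0]$ for a sequence $\eps_N\to0$. The measures $\mu_N/(1-\eps_N)$ show that $p_2\le\alpha$.

Now let $b$ be non-representable. Let $\mathcal C\subset L^1(\bar\lambda)$ be the convex cone generated by the functions $t\mapsto r_\theta(t,b(t))$, $\theta\ge2a$. We claim that the constant $1$ is not in the closure of $\mathcal C$.

Suppose that $r_{\mu_n}(\cdot,b(\cdot))\to1$ in $L^1(\bar\lambda)$ for finitely supported measures $\mu_n$. By \eqref{eq:lambdabar}, the measures $r_\theta(t_0,x_0)\mu_n(d\theta)$ have bounded mass. Along a subsequence they converge vaguely to a finite measure on $[2a,\infty)$, which we write as $r_\theta(t_0,x_0)\mu(d\theta)$. For $t<t_0$ the ratio $r_\theta(t,b(t))/r_\theta(t_0,x_0)$ vanishes as $\theta\to\infty$, so $r_{\mu_n}(t,b(t))\to r_\mu(t,b(t))$ along this subsequence. Thus $r_\mu(t,b(t))=1$ for $\bar\lambda$-almost all $t$, and hence for uncountably many $t\in(0,t_0)$. The left-hand side is analytic on $(0,t_0)$, so $\mu$ represents $b$ on $(0,t_0)$. By Theorem~\ref{thm:cont}, $b$ is representable. This contradiction proves the claim.

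By the Hahn--Banach theorem there is a function $\psi$ with $|\psi|\le1$ such that
\[
\int\psi\,d\bar\lambda<0\qquad\text{and}\qquad\int\psi(t)\,r_\theta(t,b(t))\,\bar\lambda(dt)\ge0\quad\text{for all }\theta\ge2a .
\]
By \eqref{eq:lambdabar}, the measure $(1+\psi)\bar\lambda$ is admissible for $p_1$ and has mass less than $\alpha$. Likewise, $(1-\psi)\bar\lambda$ is admissible for $d_2$ and has mass greater than $\alpha$.
\end{proof}

\begin{remark}
For a finite representing measure, the equality $d_1=\alpha=p_2$ is \cite[Lemma~3.4]{CHK24}. The second half of Theorem~\ref{thm:LP} strengthens \cite[Theorem~4.3]{CHK24}. It needs neither Assumption~(B) nor concavity nor a finite slope, and it gives a representation on $(0,T)$ rather than on $(0,t_0]$.
\end{remark}

\section{Examples and counterexamples}\label{sec:ex}

\subsection{Representable boundaries}
Suppose that $b(0+)\in[0,\infty)$ and that $-c''(s)=-s^{-3}b''(1/s)$ is completely monotone on $I$. Then $c'$ decreases to $\lim_{s\to\infty}c(s)/s=b(0+)\ge0$, so $c'$ is completely monotone. Products of completely monotone functions are completely monotone. Hence Theorem~\ref{thm:sub} shows that all curves in Table~\ref{tab} are representable. For the last one, the law of the iterated logarithm shows that it is an upper function.

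\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|l|}
\hline
$b(t)$ & parameters & $T$ & $-c''(s)$\\
\hline
$\sqrt{1+t}$ & & $\infty$ & $\frac14s^{-3/2}(1+s)^{-3/2}$\\
$\log(2+t)$ & & $\infty$ & $s^{-1}(1+2s)^{-2}$\\
$a+\kappa t^p$ & $a,\kappa>0$, $0<p<1$ & $\infty$ & $\kappa p(1-p)s^{-1-p}$\\
$a-\kappa t^p$ & $a,\kappa>0$, $p>1$ & $\infty$ & $\kappa p(p-1)s^{-1-p}$\\
$\sqrt{1-t^2}$ & & $1$ & $(s-1)^{-3/2}(s+1)^{-3/2}$\\
$\kappa t^p$ & $\kappa>0$, $0<p<\frac12$ & $\infty$ & $\kappa p(1-p)s^{-1-p}$\\
\hline
\end{tabular}
\caption{Some representable boundaries.}\label{tab}
\end{table}

The first two curves are those studied numerically in \cite{CHK24}. They are complete Bernstein functions, that is, of the form $b(t)=a+\beta t+\int\frac{t}{t+x}\,\varrho(dx)$ with $a,\beta\ge0$ and a measure $\varrho$ on $(0,\infty)$. Every such function with $a>0$ is representable, since $-c''(s)=\int2x(1+xs)^{-3}\varrho(dx)$.

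\begin{remark}
Theorem~\ref{thm:sub} does not cover all representable curves. If $a>0$ and $b$ is not affine, the subordinator there has jumps, so $\Lambda$ is unbounded because $\Lambda^2/2=X_\Lambda\ge X_a$. A curve generated by finitely many images, at least two, therefore lies outside this class. By Theorem~\ref{thm:scale}, its small multiples are not representable.
\end{remark}

\subsection{Concave analytic boundaries that are not representable}
The polynomials $Q_1$ and $Q_2$, used at all times, already give an obstruction that is easy to check.

\begin{propo}\label{prop:obstruction}
Let $b$ be representable and not affine. Then $b''<0$ on $(0,T)$. If moreover $T=\infty$, and $b(t)/t$ and $b(t)-tb'(t)$ have finite limits as $t\to\infty$, then
\[
\liminf_{t\to\infty}t^3|b''(t)|>0 .
\]
\end{propo}
\begin{proof}
Let $\mu$ represent $b$, fix $s\in I$, and put $m_j=\int\theta^jk_\theta(s)\mu(d\theta)$, so that $m_0=1$. Equation \eqref{eq:moment} for the measure \eqref{eq:nu} at the base point $s$ gives, for $n=1$ and $n=2$,
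\[
m_2=2c'(s)\,m_1\qquad\text{and}\qquad\int\theta^2\big(\tfrac\theta2-c'(s)\big)^2k_\theta(s)\,\mu(d\theta)=-c''(s)\,m_1 .
\]
Since $m_1^2\le m_2$, we have $m_1\le2c'(s)$, and so
\begin{align}\label{eq:variance}
\int\theta^2\big(\tfrac\theta2-c'(s)\big)^2k_\theta(s)\,\mu(d\theta)\le2c'(s)\,|c''(s)| .
\end{align}
If $c''(s)=0$, then $\mu$ is a point mass and $b$ is affine. With concavity, this proves the first claim.

Under the additional assumptions, $c(s)\to c_0$ and $c'(s)\to c_1$ as $s\downarrow0$, with finite limits. Suppose that $c''(s_j)\to0$ along a sequence $s_j\downarrow0$. Fatou's lemma and \eqref{eq:variance} give $\int\theta^2(\theta/2-c_1)^2e^{\theta c_0}\mu(d\theta)=0$. Again $\mu$ is a point mass and $b$ is affine, a contradiction.
\end{proof}

\begin{coro}\label{cor:counter}
The curves $b(t)=2-e^{-t}$ and $b(t)=1+\tanh t$ are analytic, increasing and strictly concave on $[0,\infty)$, with $b(0)=b'(0)=1$. No positive measure represents either of them on a non-empty open interval. In particular, $p_1<d_2$ for every choice of $(t_0,x_0)$.
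\end{coro}
\begin{proof}
In both cases $b(t)/t\to0$, $b(t)-tb'(t)\to2$ and $t^3b''(t)\to0$ as $t\to\infty$. By Proposition~\ref{prop:obstruction}, $b$ is not representable on $(0,\infty)$. Now apply Theorems~\ref{thm:cont} and~\ref{thm:LP}.
\end{proof}

\end{document}
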